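# Error bounds for truncated post-Newtonian neutron star models at all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** As a step towards controlled post-Newtonian (PN) models of neutron stars, we bound the error made by truncating the Tolman-Oppenheimer-Volkoff equation at the $N$-th order in $c^{-2}$. The results hold for every nondecreasing equation of state that is stiffer than $\Gamma=4/3$ at low density, phase transitions included. We prove that the truncated star lies, shell by shell, between two general relativistic stars of the same mass with gravitational constants $G$ and $G/\mu$. Here $\mu-1$ is the relative size of the first omitted term. The convergence is monotone, and on the rising part of the mass curve its exact geometric rate is the largest value of $2m/r$ in the star. The maximum masses decrease to the relativistic one with relative error $O((8/9)^N)$, uniformly in the equation of state. The constant $8/9$ is optimal, and second PN order is the lowest at which any uniform bound holds. Finally we carry the bounds over to the metric obtained from the Hamiltonian constraint.

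## I. Introduction

Gravitational waves from binary neutron stars have now been observed [1]. Their analysis combines the post-Newtonian (PN) approximation with numerical relativity. The interior of a neutron star is not a weak field, so one needs to know how well a PN scheme describes even a single star.

Static stars at first PN order were studied by Wagoner and Malone [2]. Shinkai [3] truncated the Tolman-Oppenheimer-Volkoff (TOV) equation at first, second and third order and integrated it for three polytropes. He observed convergence to general relativity (GR) and judged the second order adequate, independently of the equation of state. Gupta *et al.* [4] found numerically that Padé approximants do better on the stable branch. Later studies [5,6] examined other low-order formulations and showed that the outcome depends strongly on the formulation.

These works compare particular solutions at low orders. Rigorous results on the PN limit of fluid bodies, such as [7,8], apply sufficiently near the Newtonian limit. Other work bounds a TOV solution by relaxing the equation to an inequality [9]. We know of no earlier bound on the error of the truncated models at neutron star compactness.

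In this paper we prove such bounds for the truncation of [3,4], at every order. Theorem 1 encloses the truncated star between two exact ones, and Theorem 2 gives the exact rate of convergence. Theorem 3 treats the maximum mass uniformly in the equation of state. Theorem 4 gives convergence at every central density, including the unstable branch.

Our comparison argument adapts the classical methods of minimal solutions and of sliding [10]. The existence lemma extends results known in GR [11,12] to the truncated equations. We use units with $c=G=1$.

## II. Truncated TOV stars at all orders

Let $p$ be the pressure, $\rho$ the total energy density and $r$ the areal radius. We assume that $\rho(p)$ is positive, nondecreasing and left-continuous for $p>0$, and that

$$I(p)=\int_0^p\rho^{-4/3}\,dp'<\infty. \tag{2.1}$$

Density jumps, self-bound matter and incompressible matter are allowed. So are all polytropes $p=K\rho_0^\Gamma$, $\rho=\rho_0+p/(\Gamma-1)$ with $\Gamma>4/3$, which include the three in [3].

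The structure equations are

$$\frac{dm}{dr}=4\pi r^2\rho,\qquad \frac{dp}{dr}=-\frac{m\rho}{r^2}\,Q(A,B,C), \tag{2.2}$$

$$A=\frac p\rho,\qquad B=\frac{4\pi r^3p}{m},\qquad C=\frac{2m}{r}.$$

We call $Q$ the *force law*. A *star* is a locally Lipschitz solution with $m(0)=0$ and finite central pressure $q$, continued until $p=0$. In GR the force law is

$$P=P_\infty=\frac{(1+A)(1+B)}{1-C}.$$

The $N$-th PN model keeps the terms of degree at most $N$ in $A,B,C$:

$$P_N=1+(A+B+C)+(A+C)(B+C)\sum_{k=0}^{N-2}C^k,\qquad N\ge1. \tag{2.3}$$

Thus $1\le P_N\le P_{N+1}$, and $P_N\le P$ for $C<1$. Direct multiplication gives

$$P_{N+1}-CP_N=(1+A)(1+B). \tag{2.4}$$

The relative size of the first omitted term is $\epsilon_N=P_{N+1}/P_N-1$. It satisfies

$$\frac1{\epsilon_N}=\frac{1+A+B+C}{C^{N-1}(A+C)(B+C)}+\sum_{k=1}^{N-1}C^{-k}. \tag{2.5}$$

Hence $\epsilon_N$ is increasing in each of $A$, $B$ and $C$.

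The density does not increase outwards. So the mean density $\bar\rho=3m/4\pi r^3$ is nonincreasing, $\bar\rho\ge\rho$, and $B\le3A$. We also use the Buchdahl-Bondi bound [13]: a static perfect fluid sphere in GR with finite $p\ge0$ and nonincreasing density has $C\le8/9$ at every radius.

**Lemma 1.** *For each $N=1,2,\dots,\infty$ and each $q>0$ there is exactly one star. It has finite radius and finite mass $M_N(q)$. The mass and the profile $p(m)$ depend continuously on $q$, and $M_N(q)\to0$ as $q\to0$.*

*Proof.* Near the center put $s=q-p$, $x=r^2$ and $\rho_s=\rho(q-s)$. Then (2.2) becomes

$$x(s)=\int_0^s\frac{3\,ds'}{2\pi\bar\rho\rho Q},\qquad \bar\rho(s)=\rho_s+\int_0^s\Big[\frac{x(s')}{x(s)}\Big]^{3/2}(-d\rho_{s'}), \tag{2.6}$$

with $B=3p/\bar\rho$ and $C=8\pi\bar\rho x/3$.

For $s\le q/2$ and $C\le1/2$, the first integrand lies between positive constants $k_1,k_2$ independent of $N$. Consider continuous nondecreasing functions with $k_1s\le x\le k_2s$ on $[0,\sigma]$, with the distance $\sup|\ln(x_1/x_2)|$. A change of size $\theta$ in $x$ changes $\bar\rho$ by at most $3\theta[\rho(q)-\rho(q-\sigma)]$, and $C$ by $O(\sigma\theta)$. By left-continuity, (2.6) is therefore a contraction for small $\sigma$, uniformly in $N$. This gives local existence and uniqueness.

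Away from the center we follow [14] and use an enthalpy, $\eta=\int_0^pdp'/\rho$, as the independent variable. It is finite by (2.1), and $A\le\eta$. The equations are

$$\frac{dr}{d\eta}=-\frac{r^2}{mQ},\qquad \frac{dm}{d\eta}=-\frac{4\pi\rho r^4}{mQ}. \tag{2.7}$$

The right sides are measurable in $\eta$, locally bounded and locally Lipschitz in $(r,m)$, down to $\eta=0$. In GR they vanish at $C=1$, so this value is never reached. The solution therefore continues to $\eta=0$ unless $r\to\infty$.

Suppose that $r\to\infty$ as $\eta$ decreases to some $\eta_0\ge0$. Since $Q\ge1$ and $m$ increases outwards, (2.7) gives $1/r\le\eta/m$. With $\rho\le\bar\rho$ we obtain

$$\rho\le\frac{3\eta}{4\pi r^2},\qquad \rho\le\frac{3\eta^3}{4\pi m^2}.$$

The first inequality forces $\eta_0=0$. The second then makes $I=\int\rho^{-1/3}d\eta$ diverge, contrary to (2.1). So the radius is finite, and hence so is the mass.

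Next, $|dm/dp|\le4\pi r^4/m$ and $r^3\le3m/4\pi\rho$. Integration gives

$$M^{2/3}-m^{2/3}\le(6/\pi)^{1/3}I(p) \tag{2.8}$$

at every point of a star of mass $M$. At the center this shows that $M_N(q)\to0$ as $q\to0$.

Finally let $q_n\to q$. On a small fixed interval $[0,r_0]$ the solutions are uniformly Lipschitz, and $-p_n'\ge kr$ for some $k>0$. Any uniform limit has strictly decreasing pressure, so $\rho(p_n(r))$ converges for all but countably many $r$. The limit thus solves (2.2), and by uniqueness it is the star with central pressure $q$. Beyond $r_0$, continuous dependence for (2.7) applies up to the surface. The monotone profiles $p_n(m)$, extended by zero, converge pointwise to a continuous limit, and hence uniformly. ∎

Several stars may have the same mass. By *the star of mass $M$* we mean the one with the least central pressure, which we call $q_N(M)$. Where $M_N(q)$ rises to its first maximum, this is the usual branch. By Lemma 1, $q_N(M)$ is increasing and left-continuous.

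We write $p_N(m;M)$ and $r_N(m;M)$ for the profiles of this star, and $R_N(M)$ for its radius. In GR we drop the index.

## III. Error bounds via comparison of stars

### A. Comparison of force laws

With $m$ as the coordinate, (2.2) reads

$$r^3=\frac3{4\pi}\int_0^m\frac{dm'}{\rho(p(m'))},\qquad \frac{dp}{dm}=-F,\qquad F=\frac{mQ}{4\pi r^4}. \tag{3.1}$$

For the laws $P_N$ and $P$, the force $F$ *decreases with $r$ at fixed $m$ and $p$*. Indeed, it is a positive combination of terms $mr^{-4}A^iB^jC^k$ with $j\le1$.

For a star $S$ and $\lambda\ge1$, let $S^\lambda$ be obtained by the rescaling

$$r\to\lambda^{-1/2}r,\qquad m\to\lambda^{-3/2}m,\qquad p\to p. \tag{3.2}$$

This leaves $A$ and $B$ unchanged and divides $C$ by $\lambda$. If $S$ has the law $Q$, then $S^\lambda$ has the law $\lambda Q(A,B,\lambda C)$. In other words, $G$ is replaced by $\lambda G$.

**Lemma 2.** *Let $Q=P_N$ with $N\le\infty$. Let $S$ be a star of finite mass $M$ and finite radius for a law $\tilde Q$ that is continuous along $S$. Assume one of the following.*

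*(a) $\tilde Q\ge Q$ at every point of $S$.*

*(b) $\tilde Q=\mu P_L(A,B,\mu C)$ with $L<\infty$ and $\mu\ge1$, and $\tilde Q\ge Q$ at every point of every $Q$-star.*

*Then the $Q$-star of mass $M$ exists, and for $0\le m\le M$*

$$p_N(m;M)\le p_S(m),\qquad r_N(m;M)\ge r_S(m).$$

*Proof.* Fix $\lambda>1$. Let $p_*,r_*,F_*$ belong to $S^\lambda$, whose mass is $M_\lambda=\lambda^{-3/2}M$, and let $F$ belong to $Q$. The law $Q$ increases with $C$, and so does $\tilde Q$ in case (b). Hence $F_*\ge\lambda F$ along $S^\lambda$ in case (a), and along every $Q$-star in case (b).

Let $q_\lambda$ be the least central pressure at which a $Q$-star has mass $M_\lambda$, with $q_\lambda=\infty$ if there is none. For $q<q_\lambda$ the $Q$-star $(p,r)$ has mass $M_N(q)<M_\lambda$. We claim that

$$D=p_*-p>0\quad\text{on }[0,M_N(q)]\quad\text{for all }q<q_\lambda .$$

This holds for small $q$, because $p\le q$ and $M_N(q)\to0$. If it fails, consider the first $q$ at which it does. There $D\ge0$, and $D(m_0)=0$ for some $m_0$. We have $m_0<M_N(q)$, since $D=p_*>0$ at the surface. Also $r\ge r_*$ everywhere, by (3.1) and the monotonicity of $\rho$.

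If $m_0>0$, the two stars have the same $m$, $p$ and $\rho$ there. In the two cases we get

$$\text{(a)}\ \ F(r)\le F(r_*)\le\frac{F_*(r_*)}\lambda,\qquad\quad \text{(b)}\ \ F(r)\le\frac{F_*(r)}\lambda\le\frac{F_*(r_*)}\lambda .$$

The right derivative of $D$ exists because $\rho$ is left-continuous. It equals $F(r)-F_*(r_*)<0$, which contradicts $D\ge0$.

If $m_0=0$, the stars have the same central pressure and density, so $r/r_*\to1$ as $m\to0$. The ratio of the two forces then satisfies $\limsup F/F_*\le1/\lambda$. Thus $D<0$ for small $m$, again a contradiction. This proves the claim.

At $m=0$ the claim gives $q_\lambda\le p_S(0)$. By continuity, $D\ge0$ also for $q=q_\lambda$. As $\lambda\downarrow1$, the bounded quantity $q_\lambda$ increases to $q_N(M)$, and we obtain the pressure inequality. The radius inequality follows from (3.1). ∎

To compare in the opposite direction we use (2.4) at the point $(A,B,\mu C)$. It gives

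$$\mu(1-C)P_N-(1+A)(1+B)=(\mu-1-\epsilon_N)P_N,$$

where $P_N$ and $\epsilon_N$ are evaluated at that point. Therefore

$$\epsilon_N(A,B,\mu C)\le\mu-1\quad\Longrightarrow\quad C<1\ \text{ and }\ \mu P_N(A,B,\mu C)\ge P(A,B,C). \tag{3.3}$$

### B. Stars of given mass

Let $M$ be the mass of some GR star. Let $\hat C$ be the maximum of $2m/r$ in the GR star of mass $M$, and put

$$a=\sup_{p\le q(M)}\frac p\rho,\qquad \mu=1+\epsilon_N(a,3a,\hat C),\qquad \nu=\mu^{-3/2}. \tag{3.4}$$

**Theorem 1.** *For every $N\ge1$ the truncated star of mass $M$ exists. At each $m\in[0,M]$ we have $p_N\le p_{N+1}\le p$ and $r_N\ge r_{N+1}\ge r$, and*

$$p(\nu m;\nu M)\le p_N(m;M)\le p(m;M), \tag{3.5}$$

$$r(m;M)\le r_N(m;M)\le\mu^{1/2}\,r(\nu m;\nu M). \tag{3.6}$$

*In particular, $R(M)\le R_N(M)\le\mu^{1/2}R(\nu M)$.*

*Proof.* Existence and ordering follow from Lemma 2(a), since $P_N\le P_{N+1}\le P$.

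Let $S$ be the truncated star of mass $M$. By the ordering, $A\le a$, $B\le3a$ and $C\le\hat C$ on $S$. So $\epsilon_N\le\mu-1$ on $S$, by the monotonicity of $\epsilon_N$.

The rescaled star $S^\mu$ has mass $\nu M$ and law $\mu P_N(A,B,\mu C)$. By (3.3), this law is at least $P$ along $S^\mu$. We apply Lemma 2(a) with $Q=P$ and undo the rescaling. This gives the remaining two inequalities. ∎

By (3.2), the profiles $p(\nu m;\nu M)$ and $\mu^{1/2}r(\nu m;\nu M)$ describe the GR star of mass $M$ for the gravitational constant $G/\mu$. The proof also works with $\mu=1+\sup_S\epsilon_N$, which can be computed from the truncated star alone.

From (2.5),

$$\mu-1\le(a+\hat C)(3a+\hat C)\,\hat C^{N-1},\qquad\text{and}\qquad \mu-1\le\hat C^{N-1}\ \text{ if }N\ge2. \tag{3.7}$$

For example, take $a=0.15$ and $\hat C=0.4$ in (3.4). Then $\mu-1$ is below $0.24$, $0.076$, $0.029$, $0.011$ and $0.0044$ for $N=1,\dots,5$.

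The one-parameter second-order Padé model of [4] errs in the opposite direction. With $T_1=A+B+C$ and $T_2=(A+C)(B+C)$, its law is

$$1+T_1+\frac{T_2}{1-T_2/T_1},\qquad \frac{T_2}{T_1}=C+\frac{AB}{T_1}\ge C.$$

This is at least $P=1+T_1+T_2/(1-C)$ wherever its denominator is positive. If $S$ is a Padé star of mass $M$ on which the denominator stays positive, Lemma 2(a) gives

$$r_S(m)\le r(m;M)\le r_2(m;M).$$

The two second-order models therefore enclose the exact star.

### C. Exact rate of convergence

**Theorem 2.** *In the setting of Theorem 1,*

$$\frac{3\,\hat C^{N+5}}{128\pi(N+2)M^2}\le q(M)-q_N(M)\le q(M)-q(\nu M). \tag{3.8}$$

*If the GR mass has a positive derivative with respect to central pressure at $q(M)$, then*

$$\lim_{N\to\infty}\,[q(M)-q_N(M)]^{1/N}=\hat C.$$

*Proof.* The upper bound is (3.5) at $m=0$. For the lower bound put

$$\alpha_N=P_N(0,B,C)=1+(B+C)\sum_{k=0}^{N-1}C^k,\qquad \Pi(p)=\int_0^p\frac{dp'}{1+A}.$$

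By (2.3), $P_N\le(1+A)\alpha_N$, with equality for $N=\infty$. Integrating (3.1) over the truncated star gives

$$\Pi(q_N)\le\int_0^M\frac{m\,\alpha_N}{4\pi r^4}\,dm,$$

with equality in GR. At fixed $m$ the integrand increases with $p$ and decreases with $r$. By Theorem 1 the inequality persists if we evaluate the integrand on the GR star.

Since $\alpha_\infty-\alpha_N\ge C^{N+1}$ and $0<\Pi'\le1$, we find, on the GR star,

$$q-q_N\ge\Pi(q)-\Pi(q_N)\ge\int_0^M\frac{m\,C^{N+1}}{4\pi r^4}\,dm=\int_0^M\frac{C^{N+5}}{64\pi m^3}\,dm .$$

Let $C=\hat C$ at $m=\hat m\le M$. Because $\bar\rho$ is nonincreasing, $C\ge\hat C(m/\hat m)^{2/3}$ for $m\le\hat m$. The last integral is thus at least $3\hat C^{N+5}/[128\pi(N+2)\hat m^2]$. This proves (3.8).

If the derivative of the mass is positive, then $q(M)-q(\nu M)=O(1-\nu)$, which is $O(\hat C^N)$ by (3.7). The limit follows. ∎

The rate is set by the largest compactness inside the star, which in general exceeds the surface value $2M/R$.

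### D. Maximum mass

Let $M_{\max}^{(N)}=\sup_qM_N(q)$, and let $M_{\max}$ be its GR value. The latter is finite. Indeed, for fixed $p_0>0$ the region $p\ge p_0$ has $C<1$ and $\bar\rho\ge\rho(p_0)$. Its mass is thus at most $[3/32\pi\rho(p_0)]^{1/2}$, and (2.8) bounds the total mass.

Let $C_*<1$ bound $C$ in all GR stars with the given equation of state. The choice $C_*=8/9$ is always allowed. For $N\ge2$ define $\mu_N=x_N/C_*$, where $x_N$ is the positive root of

$$x+x^2+\dots+x^{N-1}=\frac{C_*}{1-C_*}. \tag{3.9}$$

**Theorem 3.** *(i) The maximum masses are ordered: $M^{(1)}_{\max}\ge M^{(2)}_{\max}\ge\dots\ge M_{\max}$. For $N\ge2$,*

$$1\le\frac{M_{\max}^{(N)}}{M_{\max}}\le\mu_N^{3/2}\le(1-C_*^{N-1})^{-3/2}. \tag{3.10}$$

*If $p/\rho\le w$ at all pressures, then also $M^{(1)}_{\max}\le[(1+w)/(1-C_*)]^{3/2}M_{\max}$.*

*(ii) Let $E_N$ be the supremum of $M_{\max}^{(N)}/M_{\max}-1$ over all equations of state considered here. Then $E_1=\infty$ and $0.42<E_2<\infty$. There is a constant $k>0$ such that, as $N\to\infty$,*

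$$\frac kN\Big(\frac89\Big)^N\le E_N\le\Big(\frac3{16}+o(1)\Big)\Big(\frac89\Big)^N. \tag{3.11}$$

*Proof.* (i) The ordering follows from Lemma 2(a). Multiplying (3.9) by $1-x$ gives $(1-C_*)x_N^N=x_N-C_*$, so $\mu_N>1$. On any GR star we have $\mu_NC\le x_N$. Hence (2.5) and (3.9) give

$$\epsilon_N(A,B,\mu_NC)\le\Big(\sum_{k=1}^{N-1}x_N^{-k}\Big)^{-1}=\frac{1-C_*}{C_*}\,x_N^N=\mu_N-1. \tag{3.12}$$

Let $S$ be any $N$-th order star, of mass $M$. By (3.3), Lemma 2(b) applies to $S^{\mu_N}$ with $Q=P$. So a GR star of mass $\mu_N^{-3/2}M$ exists, which proves the middle inequality in (3.10). The last one follows from (3.9) and $x_N^k\ge\mu_NC_*^k$.

For $N=1$ take $\mu=(1+w)/(1-C_*)$. On GR stars, $P\le\mu(1+B)\le\mu P_1(A,B,\mu C)$, and the same argument applies.

(ii) By (3.10), $\mu_N^N\to1$. Then (3.12) gives $\mu_N-1\sim(1-C_*)C_*^{N-1}$. With $C_*=8/9$ this is the upper bound in (3.11).

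For the lower bounds take $\rho$ constant. Then $B=3A$, $C=8\pi\rho r^2/3$, and (2.2) becomes

$$-\frac{dC}{dA}=\frac4{P_N(A,3A,C)},\qquad C=0\ \text{ at }A=A_c=q/\rho. \tag{3.13}$$

The mass is proportional to $C^{3/2}$ at the surface $A=0$. In GR the solution is

$$\sqrt{1-C}=\frac{(1+A_c)(1+3A)}{(1+3A_c)(1+A)}. \tag{3.14}$$

Let $b_N$ be the supremum over $A_c$ of the surface value of $C$. Then $b_\infty=8/9$, and $M_{\max}^{(N)}/M_{\max}=(9b_N/8)^{3/2}$.

If $b_N\le b<\infty$, then (3.13) implies

$$b\ge\int_0^\infty\frac{4\,dA}{P_N(A,3A,b)} .$$

For $N=1$ the integral diverges, so $b_1=\infty$. For $N=2$ and $b=9/8$ it equals

$$\frac{16}{\sqrt{505}}\,\ln\frac{34+\sqrt{505}}{34-\sqrt{505}}>1.13>\frac98 .$$

Hence $b_2>9/8$, and $1+E_2>(9/8)^3>1.42$.

For general $N$ write $P_N=\Sigma_N+(A+B)\Sigma_{N-1}+AB\,\Sigma_{N-2}$, with $\Sigma_j=\sum_{i=0}^jC^i$. Since $\Sigma_j'\le\Sigma_j^2$, we have $|\partial_C(1/P_N)|\le1$. For $C<1$ we also have

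$$\frac P{P_N}-1\ge1-\frac{P_N}P=\frac{C^{N-1}(A+C)(B+C)}{(1+A)(1+B)}\ge C^{N+1}.$$

Let $C_N$ and $C$ be the truncated and GR solutions of (3.13) with the same $A_c$. Scalar comparison gives $D=C_N-C\ge0$. With $t=A_c-A$, the two estimates above yield

$$\frac{dD}{dt}\ge-4D+C^{N+1}\frac{dC}{dt}.$$

So at the surface $D\ge\int e^{-4A}C^{N+1}dC$. As $A_c\to\infty$, the range $0\le A\le1$ corresponds by (3.14) to $5/9\le C\le8/9$. Therefore

$$b_N-\frac89\ge\frac{(8/9)^{N+2}-(5/9)^{N+2}}{e^4(N+2)},$$

which gives the lower bound in (3.11). ∎

Polytropes satisfy $p/\rho<\Gamma-1$. Part (i) thus proves that their masses are bounded already at first order, as seen numerically in [3].

### E. Arbitrary central density

The preceding theorems concern the star of least central pressure. The next one covers all stars.

**Theorem 4.** *Fix any $q>0$, and let $\hat C$ be the maximum of $C$ in the GR star with central pressure $q$. Let $m_N(r)$ be the mass function of the truncated star with the same $q$, extended as a constant outside the star. Then the relative errors of the radius, and of $m_N(r)$ uniformly in $r$, are $O(\hat C^N)$ as $N\to\infty$.*

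*Proof.* Along the GR star, $0\le P/P_N-1=O(\hat C^N)$. The contraction (2.6) is uniform in $N$. So for $s\le\sigma$, the relative errors of $r$ and $m$ at equal pressure are $O(\hat C^N)$.

Near the rest of the GR solution, the right sides of (2.7) are Lipschitz uniformly in $N$. Gronwall's inequality carries the estimate to the surface. Since $0\le d\ln m/d\ln r\le3$, it also holds for $m$ at equal radius. ∎

## IV. Metric error via the Hamiltonian constraint

As in [3], we now use a density profile $\hat\rho(r)$ as the trial source in the conformal method [15]. With a flat trial metric and zero extrinsic curvature, the 3-metric is $\psi^4\delta_{ij}$, where

$$-\Delta\psi=2\pi\hat\rho\,\psi^{-3},\qquad \psi\to1\ \text{ as }r\to\infty. \tag{4.1}$$

The constant $1$ is a subsolution, and $1+(-\Delta)^{-1}2\pi\hat\rho$ is a supersolution. So a solution $\psi\ge1$ exists. By the maximum principle it is unique, and hence radial.

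For two profiles with mass functions $m_1(r)$ and $m_2(r)$ we claim that

$$\sup|\psi_1-\psi_2|\le\int_0^\infty\frac{|m_1-m_2|}{r^2}\,dr. \tag{4.2}$$

To prove this, define

$$g(r)=\frac12\int_0^\infty\frac{\psi_1(s)^{-3}}{\max(r,s)}\,d(m_1-m_2)(s),$$

so that $-\Delta g=2\pi(\hat\rho_1-\hat\rho_2)\psi_1^{-3}$. The difference $u=\psi_1-\psi_2$ obeys $(-\Delta+V)(u-g)=-Vg$ with a bounded $V\ge0$. The maximum principle gives $\sup|u|\le2\sup|g|$.

Since $-s^2\psi_1'$ is nonnegative and nondecreasing, $s|\psi_1'|\le\psi_1-1$. Therefore

$$0\le(\psi_1^{-3})'\le\frac{3(\psi_1-1)}{s\,\psi_1^4}\le\frac1s .$$

The $s$-derivative of the kernel in $g$ is thus the difference of two terms in $[0,s^{-2}]$. An integration by parts now proves (4.2).

For the stars of mass $M$, put

$$U_N(M)=\int_0^\infty\frac{m_N(r)}{r^2}\,dr=\int_0^M\frac{dm}{r_N(m;M)} .$$

Theorem 1 gives $m_N(r)\le m(r)$ and $U_N(M)\ge\mu\,U(\nu M)$. Hence

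$$\sup|\psi_N-\psi|\le U(M)-\mu\,U(\nu M). \tag{4.3}$$

At any fixed central density, (4.2) and Theorem 4 give $\sup|\psi_N-\psi|=O(\hat C^N)$.

## V. Discussion

We have shown that the truncated TOV models converge at every central density. We have also given explicit two-sided bounds for their pressure and radius at given mass and for their maximum mass, and a bound for the output metric. No weak-field assumption is needed.

These results make the role of the second PN order precise. It is the first order at which the relative error in the maximum mass is bounded independently of the equation of state. That error need not be small, since it exceeds 42% for incompressible matter. For a given star, (3.4)-(3.6) provide an order that guarantees a prescribed accuracy.

It matters that the equation is truncated and then solved exactly. For constant density, (3.14) gives $M\propto(1+2A_c)^{3/2}(1+3A_c)^{-3}$ times the Newtonian mass, with $A_c=q/\rho c^2$. The Taylor series of the mass in $c^{-2}$ therefore diverges when $2M/R>5/9$. The truncated models converge for all these stars.

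The lapse $e^\Phi$ needs separate care. Suppose that $(1+A)^{-1}$ is expanded in $d\Phi=-dp/[\rho(1+A)]$, as in [3]. The error in $\Phi(R)-\Phi(0)$ then has magnitude $\int_0^qA^{N+1}dp/(\rho+p)$. This diverges with $N$ if $p>\rho$ in the core, as happens for $\Gamma=3$ at high density. The unexpanded integral should be used in that case.

Our estimates determine the exponential rates exactly, but leave a factor of order $N$ between the upper and lower bounds in (3.8) and (3.11). The constant in Theorem 4 may depend on the central density. The results concern static spherical stars and the truncation (2.3). Other PN formulations [6], rotation and binaries are not covered.

## References

[1] B. P. Abbott *et al.*, Phys. Rev. Lett. **119**, 161101 (2017).

[2] R. V. Wagoner and R. C. Malone, Astrophys. J. **189**, L75 (1974).

[3] H. Shinkai, Phys. Rev. D **60**, 067504 (1999), gr-qc/9807008.

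[4] A. Gupta, A. Gopakumar, B. R. Iyer and S. Iyer, Phys. Rev. D **62**, 044038 (2000), gr-qc/0002094.

[5] K. Glampedakis, G. Pappas, H. O. Silva and E. Berti, Phys. Rev. D **92**, 024056 (2015), arXiv:1504.02455.

[6] N. Andersson, F. Gittins, S. Yin and R. Panosso Macedo, "Building post-Newtonian neutron stars," arXiv:2209.05871.

[7] U. Heilig, Commun. Math. Phys. **166**, 457 (1995).

[8] T. A. Oliynyk, Commun. Math. Phys. **288**, 847 (2009), arXiv:0810.3752.

[9] D. Martin and M. Visser, gr-qc/0306038; C. Simmonds and M. Visser, arXiv:2608.11619.

[10] H. Amann, SIAM Rev. **18**, 620 (1976); H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

[11] A. D. Rendall and B. G. Schmidt, Class. Quantum Grav. **8**, 985 (1991).

[12] T. Ramming and G. Rein, SIAM J. Math. Anal. **45**, 900 (2013), arXiv:1203.2590.

[13] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959); H. Bondi, Proc. R. Soc. London A **282**, 303 (1964).

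[14] L. Lindblom, Astrophys. J. **398**, 569 (1992).

[15] N. Ó Murchadha and J. W. York, Phys. Rev. D **10**, 428 (1974).
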